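\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\title{Vacuum sectors of coordinate-free conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\vnotimes}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
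\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\begin{document}

\begin{abstract}
A theorem of Bartels, Douglas, and Henriques asserts that an irreducible coordinate-free conformal net assigns a canonical vacuum sector to every conformal circle. We give a short proof of this assertion for circles with a chosen universal cover. The generating deck transformation acts by a phase $\theta$, and the original assertion holds exactly when $\theta=1$, as is the case for all positive-energy nets. We also construct nets realizing every value of $\theta$. The theorem is therefore false in its stated generality.
\end{abstract}

\maketitle
\tableofcontents

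\section*{Introduction}

In the operator algebraic approach to chiral conformal field theory, one starts from a Hilbert space with a vacuum vector and a positive-energy representation of the M\"obius group, and assigns an algebra of operators to each interval of the circle. Bartels, Douglas, and Henriques \cite{BDH} proposed a definition in which only the algebras are given. Their nets are functors on abstract intervals, and neither a vacuum vector nor positivity of the energy is required. The Hilbert space of a circle $S$ is recovered as the standard form $L^2(\cala(I))$ of the algebra of an interval $I\subset S$. For an irreducible net, different intervals give isomorphic sectors, but the isomorphisms are determined only up to phase.

\begin{question}
Does a conformal structure on $S$ determine these phases?
\end{question}

\noindent
The vacuum sector theorem \cite[Thm.~2.13]{BDH} says that it does, and that the result is a functor on conformal circles. Our purpose is to simplify the construction of that functor. \emph{The theorem cannot be proved as stated, because it is false for some nets.} We prove all of its conclusions for exactly those nets for which they are true. More precisely, we attach to each irreducible net a phase $\theta(\cala)$, its \emph{spin}, and show the following.

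\begin{itemize}
\item For every net, the theorem holds for conformal circles equipped with a universal cover. Rotation by $2\pi$ acts by $\theta(\cala)$.
\item The theorem holds in its original form if and only if $\theta(\cala)=1$. This condition is satisfied by all nets that come from positive-energy nets, in particular by the loop group nets of \cite[\S4]{BDH}.
\item Every phase is the spin of some net.
\end{itemize}

\noindent
The step that fails in the original argument is identified in Remark~\ref{rem:gap}.

The proof in \cite{BDH} lifts a projective representation by Bargmann's theorem \cite{Bargmann}, compares the lift with the canonical implementation of dilations, constructs a coherent system of isomorphisms between the spaces $L^2(\cala(I))$, and then deals separately with orientation-reversing maps. We start instead from the operators that the standard form already provides. They implement the dilations and the inversion. Translations are commutators, so they too have canonical implementers. One relation of the M\"obius group remains, and it is solved by choosing one scalar. The functor is then an associated bundle, which handles both orientations together. The preliminaries are also shorter: one conjugation replaces the inductive gluing lemma \cite[Lem.~1.9]{BDH}, and one product state replaces the comparison of topologies in the appendix of \cite{BDH}. We use no result of \cite{BDH} in our proofs.

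Several ideas are borrowed. The use of inner unitaries to move intervals, the combination of $uJuJ$ with the split property, and the implementation of reflections on the standard form all come from \cite{BDH}. Our presentation of the M\"obius group is a variant of the classical one obtained from the Bruhat decomposition \cite[Ch.~XI]{Lang}, and our criterion for $\theta=1$ uses Mautner's argument \cite{Mautner}. Associated bundles are the usual way of removing coordinates from a positive-energy net; see for example \cite{HT}. The counterexamples use the Fock space method of Araki \cite{Araki} and Vershik--Gelfand--Graev \cite{VGG}, applied to a cocycle of the $ax+b$ group (compare \cite{VG}). For related constructions with diffeomorphism groups and affine isometric actions, see Neretin \cite{Neretin87,Neretin97}.

\subsection*{Outline}
Section~\ref{sec:nets} recalls the axioms and makes $L^2(\cala(I))$ into a sector. Section~\ref{sec:functor} states and proves the corrected vacuum sector theorem, Theorem~\ref{thm:main}. Section~\ref{sec:examples}, which is not needed for that proof, constructs nets of arbitrary spin. The facts that we quote about standard forms and Fock spaces are listed in the appendix.

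%=====================================================================
\section{Conformal nets and their sectors}\label{sec:nets}

\subsection{The axioms}

Intervals and circles are compact, smooth, and oriented. For an interval $K$ in a circle, $K'$ is the closure of its complement. Homomorphisms and anti-homomorphisms of von Neumann algebras are normal, unital, and $*$-preserving. The letter $J$ always denotes a modular conjugation.

\begin{definition}[{\cite[Def.~1.1]{BDH}}]
A \emph{conformal net} is a functor $\cala$ from intervals and embeddings to von Neumann algebras with separable preduals and injective complex linear maps. The map $\cala(\varphi)$ is a homomorphism if $\varphi$ preserves orientation, and an anti-homomorphism otherwise. The following conditions are imposed, where $K$ and $L$ are subintervals of an interval $I$.
\begin{enumerate}[(1)]
\item \emph{Continuity:} For every normal functional $\omega$, the map $\varphi\mapsto\omega\circ\cala(\varphi)$ is continuous from the $\mathcal C^\infty$ topology to the norm topology.
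\item \emph{Locality:} $\cala(K)$ and $\cala(L)$ commute if $K$ and $L$ have disjoint interiors.
\item \emph{Strong additivity:} $\cala(K)$ and $\cala(L)$ generate $\cala(I)$ if $K\cup L=I$.
\item \emph{Split property:} For disjoint $K$ and $L$, multiplication extends to a homomorphism $\cala(K)\vnotimes\cala(L)\to\cala(I)$.
\item \emph{Inner covariance:} Diffeomorphisms supported in the interior of $I$ act on $\cala(I)$ by inner automorphisms.
\item \emph{Vacuum:} Let $K\subsetneq I$ contain an endpoint $p$ of $I$, and let $\bar K$ be $K$ with the opposite orientation. The left action of $\cala(K)$ and the right action of $\cala(K)\cong\cala(\bar K)^{\mathit{op}}$ on $L^2(\cala(I))$ extend to an action of $\cala(K\cup_p\bar K)$. The double may carry any compatible smooth structure for which its reflection is smooth.
\end{enumerate}
As in \cite[\S2]{BDH}, we assume throughout that $\cala$ is \emph{irreducible}: each $\cala(I)$ is a factor.
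\end{definition}

Put $\varphi_*a:=\cala(\varphi)(a)$ if $\varphi$ preserves orientation, and $\varphi_*a:=\cala(\varphi)(a^*)$ otherwise. Then $\varphi_*$ is always multiplicative, and it is antilinear in the second case.

If finitely many points cut $K$ into pieces, then the algebras of the pieces generate $\cala(K)$, by strong additivity. Two homomorphisms out of $\cala(K)$ that agree on the pieces are therefore equal. We refer to this argument as \emph{cutting}.

\subsection{Vacuum sectors}

A \emph{sector} on a circle $S$ is a Hilbert space with representations $\rho_K$ of the algebras $\cala(K)$, $K\subset S$, that are compatible with restriction. An operator $u$ from a sector on $S_1$ to a sector on $S_2$ \emph{implements} a diffeomorphism $\varphi\colon S_1\to S_2$ if
\begin{equation}\label{eq:implements}
u\,\rho_K(a)\,u^{-1}=\rho_{\varphi K}(\varphi_*a)\qquad\text{for all }K\subset S_1,\ a\in\cala(K),
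\end{equation}
and $u$ is unitary or anti-unitary according as $\varphi$ preserves or reverses orientation. Products of implementers implement the composite diffeomorphism.

Let $I\subset S$ be an interval with endpoints $p$ and $q$, and let $j$ be an orientation-reversing involution of $S$ fixing $p$ and $q$. On $L^2(\cala(I))$, let $\rho_I$ be the left action and put
\begin{equation}\label{eq:right}
\rho_{I'}(a):=J\rho_I(j_*a)J.
\end{equation}

\begin{lemma}\label{lem:sector}
These two representations extend uniquely to a sector on $S$, in which intervals with disjoint interiors have commuting algebras.
\end{lemma}

\begin{proof}
Call a representation of $\cala(K)$ \emph{admissible} if it agrees with $\rho_I$ on the subintervals of $K$ that lie in $I$, and with $\rho_{I'}$ on those that lie in $I'$. Restrictions of admissible representations are admissible. By cutting at $p$ and $q$, there is at most one admissible representation $\rho_K$ for each $K$, and those of intervals with disjoint interiors commute. Only existence remains.

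If $K$ misses $p$ or $q$, it lies in a $j$-invariant interval, and the vacuum axiom provides $\rho_K$. Otherwise choose $x\notin K$, an interval $L$ missing $q$, and a diffeomorphism $\varphi$ supported in the interior of $L$ with $\varphi(x)=p$. Then $\varphi K$ misses $p$, so $\rho_{\varphi K}$ and $\rho_L$ are both defined. By inner covariance, there is a unitary $u\in\rho_L(\cala(L))$ such that
\begin{equation}\label{eq:inner}
u\,\rho_M(a)\,u^*=\rho_{\varphi M}(\varphi_*a),\qquad a\in\cala(M),
\end{equation}
whenever $M\subset L$. This also holds if $M\subset L'$ and $\rho_M$ is defined, because both sides then equal $\rho_M(a)$. Cutting at $\partial L$ shows that $a\mapsto u^*\rho_{\varphi K}(\varphi_*a)u$ is an admissible representation of $\cala(K)$.
\end{proof}

We denote this sector by $H(S,I,j)$, and call any sector isomorphic to it a \emph{vacuum sector}. It is irreducible, since $\rho_I(\cala(I))$ is a factor with commutant $\rho_{I'}(\cala(I'))$.

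For a diffeomorphism $\varphi$ defined on $I$, let
\[
L^2(\varphi)\colon L^2(\cala(I))\to L^2(\cala(\varphi I))
\]
be the unitary or anti-unitary induced by $\varphi_*$. These operators are functorial in $\varphi$ and intertwine the modular conjugations.

\begin{lemma}\label{lem:transport}
The operator $J$ implements $j$ on $H(S,I,j)$. For every diffeomorphism $\varphi\colon S\to S_2$, the operator $L^2(\varphi)\colon H(S,I,j)\to H(S_2,\varphi I,\varphi j\varphi^{-1})$ implements $\varphi$.
\end{lemma}

\begin{proof}
By cutting, we need only check \eqref{eq:implements} for $K=I$ and $K=I'$. For $J$, both cases are \eqref{eq:right}. For $L^2(\varphi)$, the first case holds by definition. The second follows from the first by \eqref{eq:right}, since $L^2(\varphi)J=JL^2(\varphi)$.
\end{proof}

%=====================================================================
\section{Functoriality of the vacuum sector}\label{sec:functor}

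\subsection{The projective action of diffeomorphisms}

\begin{proposition}\label{prop:diff}
Every $\varphi\in\Diff(S)$ has an implementer $u_\varphi$ on $H(S,I,j)$, unique up to phase. If $\varphi_n\to\id$, the phases can be chosen so that $u_{\varphi_n}\to1$ strongly. Thus $\varphi\mapsto[u_\varphi]$ is a continuous projective representation.
\end{proposition}

\begin{proof}
Uniqueness follows from irreducibility. A diffeomorphism supported in the interior of an interval $L$ has an implementer in $\cala(L)$, by the argument for \eqref{eq:inner} and cutting.

Identify $S$ with $\IR/\IZ$, and fix a smooth function $\chi$ equal to $0$ on one arc and to $1$ on another. For $\varphi(x)=x+\epsilon(x)$ close to the identity, put
\[
\psi_1(x):=x+\chi(x)\epsilon(x),\qquad \psi_2:=\psi_1^{-1}\varphi .
\]
Then $\varphi=\psi_1\psi_2$, each factor is supported in the interior of a fixed interval, and both factors tend to the identity with $\varphi$. The connected group $\Diff_+(S)$ is generated by any neighborhood of the identity, and $J$ implements $j$. So all diffeomorphisms have implementers.

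For continuity, the same factorization lets us assume that the $\varphi_n$ are supported in the interior of a fixed interval $L$. After conjugating by a fixed diffeomorphism, we may assume that $L$ lies in the interior of $I$. Choose implementers $u_n\in\cala(L)$. The continuity of $\cala$ and of the canonical implementation give
\[
u_nJu_nJ=L^2(\Ad u_n)=L^2(\varphi_n)\longrightarrow1\quad\text{strongly.}
\]
By the split property, $\cala(L)\vnotimes\cala(jL)$ acts normally on the sector. It acts faithfully because it is a factor. Hence $u_n\otimes j_*u_n\to1$ ultraweakly in that algebra.

Let $\xi$ be a separating unit vector for $\cala(I)$. Applying the product of the vector states of $\xi$ and $J\xi$, we get $|\langle u_n\xi,\xi\rangle|^2\to1$. After a change of phases, $u_n\xi\to\xi$. Then $u_n\to1$ on the dense subspace $\cala(I)'\xi$, and therefore strongly.
\end{proof}

\subsection{Conformal circles and their covers}

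\subsubsection*{Vacuum functors}
Let $G:=\PGL_2(\IR)$ act on $\IP:=\IR\cup\{\infty\}$. A \emph{conformal circle} is a circle with a diffeomorphism to $\IP$, given up to the action of $G$. Morphisms are the diffeomorphisms, of either orientation, that respect this structure. For an interval $K$ in a conformal circle, $j_K$ denotes the conformal reflection fixing $\partial K$.

A \emph{covered circle} is a conformal circle with a chosen universal cover. In this category, morphisms and intervals are understood to come with lifts to the covers. We lift $j_K$ so that it fixes the terminal point of the lift of $K$; it is still an involution. The positive generator of the deck group is an automorphism of the covered circle, denoted~$z$.

\begin{definition}\label{def:functor}
A \emph{vacuum functor} for $\cala$, on either of these categories, is a functor $H_0$ to Hilbert spaces that sends orientation-preserving maps to unitaries and orientation-reversing maps to anti-unitaries, and has the following structure.
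\begin{enumerate}[(i)]
\item Each $H_0(S)$ is a vacuum sector on $S$.
\item The group $\Diff(S)$ has a continuous projective representation $\varphi\mapsto[u_\varphi]$ on $H_0(S)$ by implementers, and $[u_\varphi]=[H_0(\varphi)]$ when $\varphi$ is conformal.
\item There are unitary isomorphisms of sectors $v_K\colon H_0(S)\to H(S,K,j_K)$, one for each interval $K$, such that for every morphism $\varphi$ out of $S$,
\begin{align*}
v_{\varphi K}\,H_0(\varphi)&=L^2(\varphi)\,v_K&&\text{if $\varphi$ preserves orientation,}\\
v_{\varphi j_KK}\,H_0(\varphi)&=L^2(\varphi j_K)\,J\,v_K&&\text{if $\varphi$ reverses orientation.}
\end{align*}
\item For each interval $K$, we have $v_K\,H_0(j_K)=J\,v_K$.
\end{enumerate}
\end{definition}

The assertion of \cite[Thm.~2.13]{BDH} is that every irreducible conformal net has a vacuum functor on conformal circles. The correct statement is the following.

\begin{theorem}\label{thm:main}
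For every irreducible conformal net $\cala$ there is a phase $\theta(\cala)$ with these properties.
\begin{enumerate}[\upshape(a)]
\item The net has a vacuum functor on covered circles, with $H_0(z)=\theta(\cala)$.
\item The net has a vacuum functor on conformal circles if and only if $\theta(\cala)=1$.
\item If the algebra of $[0,\infty]\subset\IP$ has a normal state invariant under $x\mapsto2x$, then $\theta(\cala)=1$.
\end{enumerate}
\end{theorem}

When $\cala$ is obtained from a positive-energy net as in \cite[\S4]{BDH}, dilations act through unitaries that fix the vacuum vector. The vacuum state then satisfies the hypothesis of~(c).

\subsubsection*{A presentation of the conformal group}
Cover $\IP$ by $\IR$, via $s\mapsto-\cot\pi s$, and let $\tG$ be the automorphism group of this covered circle. Write $\tG_+$ for its orientation-preserving subgroup. Let $\delta_a$ ($a\in\IR^\times$) and $\tau_b$ ($b\in\IR$) be the lifts of $x\mapsto ax$ and $x\mapsto x+b$ that fix $s=0$. The map $w(s):=s-\frac12$ lifts $x\mapsto-1/x$, and $z=w^{-2}$.

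\begin{lemma}\label{lem:presentation}
The group $\tG$ is presented by the generators $\delta_a$, $\tau_b$, $w$ and the relations
\begin{gather}
\delta_a\delta_{a'}=\delta_{aa'},\qquad \tau_b\tau_{c}=\tau_{b+c},\qquad \delta_a\tau_b\delta_a^{-1}=\tau_{ab},\label{eq:affine}\\
\delta_aw\delta_a=w^{\sgn a},\qquad w^2\tau_b=\tau_bw^2,\qquad w\tau_1w=\tau_{-1}w\tau_{-1}.\label{eq:weyl}
\end{gather}
\end{lemma}

\begin{proof}
The relations hold on $\IP$, so they can be verified in $\tG$ by evaluating at $s=0$. In the last one, both sides give $-\frac34$.

Let $\Gamma$ be the group so presented. The first two relations in \eqref{eq:weyl} show that $\langle w^2\rangle$ is normal in $\Gamma$. This subgroup maps isomorphically onto the deck group, so it suffices to show that the surjection $\Gamma/\langle w^2\rangle\to G$ is injective. In this quotient, $B:=\{\tau_b\delta_a\}$ is a subgroup, $w\delta_aw=\delta_{1/a}$, and
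\[
w\tau_bw=\delta_{1/b}\,(w\tau_1w)\,\delta_b\in BwB\qquad\text{for }b\ne0.
\]
So $B\cup BwB$ is a subgroup, and hence the whole quotient. Elements of $BwB$ move $\infty$, and $\tau_b\delta_a$ acts trivially on $\IP$ only if $a=1$ and $b=0$.
\end{proof}

\subsubsection*{The representation on the standard form}
For the rest of this section, $I$ is the interval $[0,\infty]\subset\IP$ with the lift $[-\frac12,0]$. Its reflection is $j=\delta_{-1}$. Put $H:=H(\IP,I,j)$.

\begin{proposition}\label{prop:rep}
There is a representation $U$ of $\tG$ on $H$ by implementers such that
\[
U(j)=J,\qquad U(\delta_a)=L^2(\delta_a)\quad\text{for }a>0.
\]
The operator $U(z)$ is a scalar $\theta(\cala)$. Every representation of $\tG_+$ on $H$ by implementers sends $z$ to this same scalar.
\end{proposition}

\begin{proof}
The reflection $r(x):=1/x$ of $\IP$ preserves $[0,\infty]$ and commutes with $x\mapsto-x$. For $a>0$, put
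\[
D_a:=L^2(\delta_a),\qquad D_{-a}:=JD_a,\qquad W:=L^2(r)J.
\]
By Lemma~\ref{lem:transport}, these implement $\delta_a$, $\delta_{-a}$, and $w$. The functoriality of $L^2$ gives
\[
D_aD_{a'}=D_{aa'},\qquad D_aWD_a=W,\qquad W^2=1\qquad(a,a'\in\IR^\times).
\]

Since $\tau_b=\delta_2\tau_b\delta_2^{-1}\tau_b^{-1}$, the unitary
\begin{equation}\label{eq:T}
T_b:=D_2XD_2^{-1}X^{-1},\qquad\text{$X$ any implementer of $\tau_b$,}
\end{equation}
implements $\tau_b$. It is independent of $X$, because phases cancel in a commutator of unitaries. Conjugating \eqref{eq:T} by $D_a$ gives $D_aT_bD_a^{-1}=T_{ab}$, and taking $X=T_b$ gives $D_2T_bD_2^{-1}=T_b^2$.

Write $T_bT_c=\gamma(b,c)T_cT_b$, where $\gamma(b,c)$ is a phase. Conjugation by $D_2$ squares both operators, so $\gamma(b,c)^4=\gamma(b,c)$. As $T_b$ is a scalar multiple of $T_{b/3}^3$, it follows that $\gamma(b,c)=\gamma(b/3,c)^3=1$. Taking $X=T_bT_c$ in the definition of $T_{b+c}$ now gives $T_{b+c}=T_bT_c$. This proves the relations \eqref{eq:affine}.

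The map $x\mapsto-1/(x+1)$ has order three, so $(WT_1)^3$ is a phase $\zeta$. Equivalently, $WT_1W=\zeta\,T_{-1}WT_{-1}$. The unitary $V:=\zeta^{-1}W$ therefore satisfies
\[
D_aVD_a=V^{\sgn a},\qquad V^2=\zeta^{-2},\qquad VT_1V=T_{-1}VT_{-1},
\]
where the first equation uses that $D_a$ is antilinear for $a<0$. This proves the relations \eqref{eq:weyl}. By Lemma~\ref{lem:presentation}, the operators $D_a$, $T_b$, $V$ define a representation $U$, and
\begin{equation}\label{eq:theta}
\theta(\cala):=U(z)=V^{-2}=(WT_1)^6.
\end{equation}

Let $U'$ be any representation of $\tG_+$ by implementers. Then $U'(\tau_b)=T_b$ by \eqref{eq:T}, and $U'(w)=\lambda V$ for some phase $\lambda$. The last relation in \eqref{eq:weyl} forces $\lambda^2=\lambda$. Hence $U'(z)=V^{-2}$.
\end{proof}

\subsubsection*{Construction of the functor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) A \emph{frame} of a covered circle $S$ is a morphism $\kappa\colon\IP\to S$. The group $\tG$ acts simply transitively on frames. Let $H_0(S)$ be the set of families $(\xi_\kappa)$ in $H$, indexed by the frames, such that
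\[
\xi_{\kappa g}=U(g)^{-1}\xi_\kappa\qquad\text{for all }g\in\tG.
\]
Each evaluation $\ev_\kappa\colon H_0(S)\to H$ is a bijection. For one orientation-preserving frame $\kappa$, give $H_0(S)$ the Hilbert space and sector structures for which $\ev_\kappa$ implements $\kappa^{-1}$. Since $U(g)$ implements $g$, the same then holds for every frame. The equation
\[
\ev_{\varphi\kappa}H_0(\varphi)=\ev_\kappa
\]
defines a functor, and shows that $H_0(\varphi)$ implements $\varphi$ and that $H_0(z)=\theta(\cala)$.

Given an interval $K$, choose an orientation-preserving frame with $\kappa I=K$, and put
\[
v_K:=L^2(\kappa)\ev_\kappa .
\]
The other such frames are the $\kappa\delta_a$ with $a>0$. They give the same operator, because $U(\delta_a)=L^2(\delta_a)$. By Lemma~\ref{lem:transport}, $v_K$ is an isomorphism of sectors. This proves (i), and (ii) follows from Proposition~\ref{prop:diff}. If $\varphi$ preserves orientation, then
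\[
v_{\varphi K}H_0(\varphi)=L^2(\varphi\kappa)\ev_{\varphi\kappa}H_0(\varphi)=L^2(\varphi)v_K,
\]
which is the first equation in (iii). From $j_K\kappa=\kappa j$ we get $\ev_\kappa H_0(j_K)=\ev_{\kappa j}=J\ev_\kappa$, which proves (iv). The second equation in (iii) follows from these two by writing $\varphi=(\varphi j_K)j_K$.

(b) If $\theta(\cala)=1$, then $U$ factors through $G$, and the construction in (a) applies with the covers omitted. Conversely, a vacuum functor on conformal circles yields a representation $g\mapsto v_IH_0(g)v_I^{-1}$ of $G$ on $H$ by implementers. Its pullback to $\tG_+$ sends $z$ to $1$, so $\theta(\cala)=1$ by Proposition~\ref{prop:rep}.

(c) By \eqref{eq:T} and Proposition~\ref{prop:diff}, $T_{2^{-n}}\to1$ strongly. A vector $\eta$ fixed by $D_2$ is therefore fixed by $T_1$:
\[
\|T_1\eta-\eta\|=\|D_2^{-n}T_1D_2^{\,n}\eta-\eta\|=\|T_{2^{-n}}\eta-\eta\|\longrightarrow0.
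\]
The vector $\xi$ in the positive cone that represents the invariant state is fixed by $D_2$. So is $W\xi$, since $D_2W=WD_2^{-1}$. Hence $(WT_1)^2\xi=\xi$, and $\theta(\cala)=1$ by \eqref{eq:theta}.
\end{proof}

\begin{remark}\label{rem:gap}
In \cite[Prop.~2.23]{BDH}, an argument of Guido and Longo \cite[Prop.~1.1]{GL} for nets with a vacuum vector is adapted to conclude that rotation by $2\pi$ always acts trivially. The adaptation assumes that two anti-unitary involutions implementing the same reflection differ by a factor $\lambda=\pm1$. However, if $F$ is an anti-unitary involution, then $(\lambda F)^2=|\lambda|^2=1$ for every phase $\lambda$. The computation made there shows only that rotation by $2\pi$ acts by $\lambda^2$. The next section shows that the axioms place no restriction on this number.
\end{remark}

%=====================================================================
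\section{Conformal nets of arbitrary spin}\label{sec:examples}

\begin{theorem}\label{thm:examples}
For every $t>0$ there is an irreducible conformal net $\cala_t$ with
\[
\theta(\cala_t)=e^{4\pi^2it}.
\]
In particular, if $2\pi t\notin\IZ$, then $\cala_t$ has no vacuum functor on conformal circles.
\end{theorem}

\subsection{The Fock space nets}

In this section, intervals and circles carry Riemannian metrics, and derivatives are taken in oriented arclength coordinates. Embeddings need not be isometric. Forgetting the metric is thus an equivalence of categories, and it is enough to define a net on intervals with metrics. Subintervals carry the induced metric.

Fix $t>0$. For an interval or circle $M$, let $\calf(M)$ be the symmetric Fock space over
\[
\fh(M):=L^2\big(M\times(0,\infty),\ t\,dx\,dk/k^2\big).
\]
We extend functions in $\fh(M)$ to negative $k$ by $f(x,-k):=\overline{f(x,k)}$. For a diffeomorphism $\varphi\colon M\to N$, put $b_\varphi:=\varphi''/\varphi'$, and define $R_\varphi\colon\fh(M)\to\fh(N)$ and $c_\varphi\in\fh(M)$ by
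\[
(R_\varphi f)\big(\varphi(x),\varphi'(x)k\big):=e^{ikb_\varphi(x)}f(x,k),\qquad
c_\varphi(x,k):=1-e^{-ikb_\varphi(x)}.
\]
The map $(x,k)\mapsto(\varphi(x),\varphi'(x)k)$ preserves the measure $dx\,dk/k^2$. So $R_\varphi$ is unitary if $\varphi'>0$, and anti-unitary if $\varphi'<0$. The function $c_\varphi$ is square integrable because $|c_\varphi|\le\min(2,k\|b_\varphi\|_\infty)$. The chain rule
\begin{equation}\label{eq:chain}
b_{\psi\varphi}=(b_\psi\circ\varphi)\,\varphi'+b_\varphi
\end{equation}
gives $R_{\psi\varphi}=R_\psi R_\varphi$ and $c_{\psi\varphi}=R_\varphi^{-1}c_\psi+c_\varphi$. By the Weyl relations \eqref{eq:ccr}, the operators
\[
Q_\varphi:=\calf(R_\varphi)\,\calw(c_\varphi)\colon\calf(M)\to\calf(N)
\]
therefore satisfy
\begin{equation}\label{eq:multiplier}
Q_\psi Q_\varphi=Q_{\psi\varphi}\,e^{i\im\langle c_{\psi\varphi},c_\varphi\rangle}.
\end{equation}
The definitions are local in $x$. If $M$ is cut into intervals $M_1,\dots,M_n$, then
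\begin{equation}\label{eq:local}
\calf(M)=\bigotimes\nolimits_i\calf(M_i),\qquad Q_\varphi=\bigotimes\nolimits_iQ_{\varphi|M_i}.
\end{equation}

\begin{construction}
Let $\cala_t(I):=\bfB(\calf(I))$. For an embedding $\varphi\colon I\to K$, regarded as a diffeomorphism onto its image, put
\[
\varphi_*a:=Q_\varphi aQ_\varphi^{-1}\otimes1\ \in\ \bfB(\calf(\varphi I))\otimes1\ \subset\ \cala_t(K).
\]
Define $\cala_t(\varphi)(a)$ to be $\varphi_*a$ if $\varphi$ preserves orientation, and $\varphi_*(a^*)$ otherwise. By \eqref{eq:multiplier} and \eqref{eq:local}, this is a functor.
\end{construction}

\begin{proposition}\label{prop:fock}
The functor $\cala_t$ is an irreducible conformal net. For a circle $S$, the space $\calf(S)$ is isomorphic to each vacuum sector $H(S,I,j)$, and $Q_\varphi$ implements $\varphi\in\Diff(S)$ on it.
\end{proposition}

\begin{proof}
The algebras are type~I factors with separable preduals. Locality, strong additivity, and the split property follow from \eqref{eq:local}. Inner covariance holds because $Q_\varphi\in\cala_t(I)$ for $\varphi\in\Diff_+(I)$.

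For the vacuum axiom, \eqref{eq:local} gives $\cala_t(K\cup_p\bar K)=\cala_t(K)\vnotimes\cala_t(\bar K)$, for any compatible smooth structure and any metric on the double. Commuting normal representations of type~I factors always extend to the spatial tensor product, so the required action exists.

For continuity, consider embeddings $\varphi\colon I\to K$. By composing with a fixed reflection of $I$, we may assume that they preserve orientation. The functionals $\langle\,\cdot\,\mathbf e(f),\mathbf e(g)\rangle$, with $f$ and $g$ continuous and compactly supported in $K\times(0,\infty)$, span a dense subspace of the predual of $\cala_t(K)$. The maps $\varphi_*$ are contractions, so it suffices to treat these functionals. We have
\[
\big\langle(\varphi_*a)\,\mathbf e(f),\mathbf e(g)\big\rangle
=\big\langle a\,\eta_\varphi(f),\eta_\varphi(g)\big\rangle\,
\exp\big\langle f|_{K\setminus\varphi I},\,g|_{K\setminus\varphi I}\big\rangle,
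\]
where $\eta_\varphi(f):=\calw(-c_\varphi)\,\mathbf e\big(R_\varphi^{-1}(f|_{\varphi I})\big)$. By dominated convergence, the exponential factor is continuous in $\varphi$, and so are the vectors $c_\varphi$ and $R_\varphi^{-1}(f|_{\varphi I})$ of $\fh(I)$. Hence $\eta_\varphi(f)$ and $\eta_\varphi(g)$ are norm continuous in $\varphi$, by \eqref{eq:Weyl}. The displayed expression is thus continuous in $\varphi$, uniformly for $\|a\|\le1$.

Finally, \eqref{eq:local} makes $\calf(S)$ a sector on which $Q_\varphi$ implements $\varphi$. Both $\calf(S)$ and $H(S,I,j)$ are irreducible normal representations of the type~I factor $\cala_t(I)\vnotimes\cala_t(I')$. They are therefore unitarily equivalent, and by cutting the equivalence is an isomorphism of sectors.
\end{proof}

\subsection{Computation of the spin}

Let $S:=\IR/2\pi\IZ$, covered by $\IR$, with the conformal structure that it has as the boundary of the unit disc. An orientation-preserving isomorphism of covered circles $\IP\cong S$ identifies $\tG_+$ with a group of diffeomorphisms of $\IR$, and $z$ with $x\mapsto x+2\pi$. Put $\ell(\lambda):=\lambda\log|\lambda|$, with $\ell(0)=0$. For $g,h\in\tG_+$, let $y_g(x):=g(x)-x$ and
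\[
E(g):=\int_S\ell(b_g)\,dx,\qquad m(g):=\int_Sy_g\,dx,\qquad \beta(g,h):=\int_S\log h'\;d\log(gh)'.
\]
Up to normalization, $\beta$ is Bott's cocycle \cite{Bott}. We first compare it with the multiplier in \eqref{eq:multiplier}.

\begin{lemma}\label{lem:bott}
We have $\im\langle c_{gh},c_h\rangle=t\big(\beta(g,h)+E(g)+E(h)-E(gh)\big)$.
\end{lemma}

\begin{proof}
Frullani's integral for the function $\sin k/k$ gives
\[
\int_0^\infty(\sin k\lambda-\lambda\sin k)\,\frac{dk}{k^2}=-\ell(\lambda)\qquad(\lambda\in\IR).
\]
For real $\lambda$ and $\nu$, the imaginary part of $(1-e^{-ik\nu})(1-e^{ik\lambda})$ is
\[
\sin k\nu-\sin k\lambda-\sin k(\nu-\lambda).
\]
Its integral against $dk/k^2$ is therefore $\ell(\nu-\lambda)+\ell(\lambda)-\ell(\nu)$. Take $\nu=b_{gh}(x)$ and $\lambda=b_h(x)$, and integrate over $S$. The last two terms give $E(h)-E(gh)$. By \eqref{eq:chain}, the first term is
\[
\ell\big((b_g\circ h)\,h'\big)=\ell(b_g\circ h)\,h'+(b_{gh}-b_h)\log h'.
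\]
Its integral is $E(g)+\beta(g,h)$, because $b_h\log h'$ is the derivative of $\frac12(\log h')^2$.
\end{proof}

The next lemma is a form of the classical fact that Bott's cocycle restricts on $\PSL_2(\IR)$ to a multiple of the Euler class.

\begin{lemma}\label{lem:euler}
We have $\beta(g,h)=m(gh)-m(g)-m(h)$.
\end{lemma}

\begin{proof}
Let $\hat g$ be the automorphism of the disc with $\hat g(e^{ix})=e^{ig(x)}$. Its derivative has no zeros or poles on the closed disc, and $\hat g'(e^{ix})=g'(x)e^{iy_g(x)}$. So $\Phi_g:=\log g'+iy_g$ extends holomorphically to a neighborhood of the closed disc. By Cauchy's theorem, $\int_S\Phi_h\,d\Phi_{gh}=0$. The real part of this equation says that $\beta(g,h)=\int_Sy_h\,dy_{gh}$. Using $y_{gh}=y_g\circ h+y_h$ and integrating by parts, we find
\[
\beta(g,h)=\int_S(y_g\circ h)(1-h')\,dx=\big(m(gh)-m(h)\big)-m(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
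By \eqref{eq:multiplier} and Lemmas~\ref{lem:bott} and~\ref{lem:euler}, the formula
\[
g\longmapsto e^{it(m(g)-E(g))}\,Q_g
\]
defines a representation of $\tG_+$. By Proposition~\ref{prop:fock}, it is a representation by implementers on the vacuum sector. Since $Q_z=1$, $E(z)=0$, and $m(z)=4\pi^2$, it sends $z$ to $e^{4\pi^2it}$. Proposition~\ref{prop:rep} identifies this scalar with $\theta(\cala_t)$. The last assertion follows from Theorem~\ref{thm:main}(b).
\end{proof}

\begin{remark}
By \eqref{eq:local}, the commutant on $\calf(S)$ of the algebra of two disjoint intervals is the algebra of the two complementary intervals. So $\cala_t$ has index one in the sense of \cite[\S3]{BDH}, and a finite index hypothesis would not repair the original statement. These examples also show that the axioms do not force the local algebras of a nontrivial net to be of type~$\mathrm{III}_1$, a point left open in \cite[\S5]{Henriques}.
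\end{remark}

%=====================================================================
\section*{Appendix}
\setcounter{theorem}{0}
\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}

\subsection*{The standard form}
We use the following facts from \cite{Haagerup}. A von Neumann algebra $A$ acts faithfully on a Hilbert space $L^2(A)$ equipped with a positive cone and an anti-unitary involution $J$, and $JAJ=A'$. The right action of $a\in A$ is $Ja^*J$. Every normal state is the vector state of exactly one vector in the cone. In particular, a separating vector exists when the predual is separable.

An isomorphism $\alpha\colon A\to B$ is implemented by a unique unitary $L^2(\alpha)$ that maps cone onto cone. This unitary intertwines the modular conjugations, and is functorial in $\alpha$. Applying this to the complex conjugate algebra gives the same statement for antilinear isomorphisms, with $L^2(\alpha)$ anti-unitary. For a unitary $u\in A$, one has $L^2(\Ad u)=uJuJ$. If automorphisms $\alpha_n$ satisfy $\|\omega\circ\alpha_n-\omega\|\to0$ for all normal functionals $\omega$, then $L^2(\alpha_n)\to1$ strongly \cite[Prop.~3.5]{Haagerup}.

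\subsection*{Fock spaces}
A reference is \cite[\S\S19--20]{Parthasarathy}; our inner products are linear in the first variable. The symmetric Fock space $\calf(\fh)$ is the closed span of vectors $\mathbf e(f)$, $f\in\fh$, with $\langle\mathbf e(f),\mathbf e(g)\rangle=e^{\langle f,g\rangle}$. The map $f\mapsto\mathbf e(f)$ is norm continuous, and $\mathbf e(f_1\oplus f_2)\mapsto\mathbf e(f_1)\otimes\mathbf e(f_2)$ identifies $\calf(\fh_1\oplus\fh_2)$ with $\calf(\fh_1)\otimes\calf(\fh_2)$.

A unitary or anti-unitary $R$ induces an operator $\calf(R)$ of the same kind, and a vector $f$ induces a unitary $\calw(f)$, by
\begin{equation}\label{eq:Weyl}
\calf(R)\,\mathbf e(g)=\mathbf e(Rg),\qquad
\calw(f)\,\mathbf e(g)=e^{-\|f\|^2/2-\langle g,f\rangle}\,\mathbf e(f+g).
\end{equation}
Both constructions turn direct sums into tensor products. Evaluating on the vectors $\mathbf e(h)$ gives the Weyl relations
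\begin{equation}\label{eq:ccr}
\calw(f)\calw(g)=e^{i\im\langle f,g\rangle}\calw(f+g),\qquad
\calf(R)\calw(f)=\calw(Rf)\calf(R).
\end{equation}

\begin{thebibliography}{99}

\bibitem{Araki}
H.~Araki, \emph{Factorizable representation of current algebra}, Publ. Res. Inst. Math. Sci. \textbf{5} (1969/70), 361--422.

\bibitem{Bargmann}
V.~Bargmann, \emph{On unitary ray representations of continuous groups}, Ann. of Math. (2) \textbf{59} (1954), 1--46.

\bibitem{BDH}
A.~Bartels, C.~L. Douglas, and A.~Henriques, \emph{Conformal nets I: coordinate-free nets}, Int. Math. Res. Not. (2015), no.~13, 4975--5052; arXiv:1302.2604.

\bibitem{Bott}
R.~Bott, \emph{On the characteristic classes of groups of diffeomorphisms}, Enseign. Math. (2) \textbf{23} (1977), 209--220.

\bibitem{GL}
D.~Guido and R.~Longo, \emph{The conformal spin and statistics theorem}, Comm. Math. Phys. \textbf{181} (1996), 11--35.

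\bibitem{Haagerup}
U.~Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem{Henriques}
A.~Henriques, \emph{Conformal nets are factorization algebras}, arXiv:1611.05529.

\bibitem{HT}
A.~G. Henriques and J.~E. Tener, \emph{A genus zero functorial CFT associated to the vacuum sector of a conformal net}, arXiv:2608.24437.

\bibitem{Lang}
S.~Lang, \emph{$SL_2(\mathbf R)$}, Addison-Wesley, 1975.

\bibitem{Mautner}
F.~I. Mautner, \emph{Geodesic flows on symmetric Riemann spaces}, Ann. of Math. (2) \textbf{65} (1957), 416--431.

\bibitem{Neretin87}
Yu.~A. Neretin, \emph{Almost invariant structures and constructions of unitary representations of the group of diffeomorphisms of the circle}, Dokl. Akad. Nauk SSSR \textbf{294} (1987), 37--41.

\bibitem{Neretin97}
Yu.~A. Neretin, \emph{Notes on affine isometric actions of discrete groups}, arXiv:dg-ga/9712009.

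\bibitem{Parthasarathy}
K.~R. Parthasarathy, \emph{An introduction to quantum stochastic calculus}, Birkh\"auser, 1992.

\bibitem{VGG}
A.~M. Vershik, I.~M. Gelfand, and M.~I. Graev, \emph{Representations of the group $SL(2,R)$, where $R$ is a ring of functions}, Russian Math. Surveys \textbf{28} (1973), no.~5, 87--132.

\bibitem{VG}
A.~M. Vershik and M.~I. Graev, \emph{Integral models of unitary representations of current groups with values in semidirect products}, arXiv:0809.1387.

\end{thebibliography}

\end{document}
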